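\documentclass{article}

\usepackage{amsmath,amssymb,amscd}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\UU}{{\mathfrak U}}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\shom}{\mathop{\rm Hom}\nolimits^{\scriptscriptstyle\Delta}}
\newcommand{\Deru}{\mathop{\underline{\rm Der}}\nolimits}
\newcommand{\spec}{\mathop{\rm Spec}\nolimits}
\newcommand{\cok}{\mathop{\rm cok}\nolimits}
\newcommand{\id}{\mathop{\rm id}\nolimits}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\title{{\bf\LARGE Descent for Differential Graded Schemes:}\\
{\bf\Large A short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

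\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a short proof of the descent theorem on which Behrend's
2-category of differential graded schemes rests: the homotopy sets and
groups of the space of morphisms out of a perfect resolving algebra are
\'etale sheaves, and the groups have no higher \v Cech cohomology.  We
do not compute these groups.  We regard them as functors on flat
algebras, and use that in characteristic zero every additive map between
linear functors is linear.  The proof applies to flat covers and needs
no finiteness condition on the target.  Descent for algebras follows
from the same lemmas.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Our aim is to prove the main theorem of \cite{dgsII} by elementary
means.  Let $C\to B$ be a perfect resolving morphism of differential
graded algebras in characteristic zero, and let $\UU$ be an \'etale
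cover of a $C$-algebra $A$.  Write $\pi_\ell(B/C)$ for the functor
$E\mapsto\pi_\ell\shom_C(B,E)$.  The theorem
\cite[Theorem~2.1 and Corollary~2.2]{dgsII} makes three assertions:

(i) $H^0\big(\UU,\pi_\ell(B/C)\big)=\pi_\ell\shom_C(B,A)$, for
$\ell\geq0$;

(ii) $H^1\big(\UU,\pi_\ell(B/C)\big)=0$, for $\ell\geq1$;

(iii) $H^p\big(\UU,\pi_\ell(B/C)\big)=0$, for $p\geq2$ and $\ell\geq2$.

It follows that the fundamental groupoids of the spaces $\shom_C(B,E)$
form a stack.  This is why differential graded schemes can be glued in a
2-category.

Behrend's proof depends on the main result of a companion paper
\cite{dgsI}, which constructs bijections
$h^{-\ell}\Deru_C(B,A)\to\pi_\ell\shom_C(B,A)$.  It also needs the
compatibility of these bijections with boundary maps, a base change
theorem for derivations and, in the perfect case, a theorem on inverse
limits of homotopy groups.  The cases $\ell=0$, $\ell=1$ and $\ell\geq2$
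each have their own argument.

We know of no other proof in the literature.  To\"en and Vezzosi
\cite{HAGDAG,HAGII} prove descent for the {\em spaces} $\shom_C(B,E)$,
but the homotopy presheaves of a sheaf of spaces need not be sheaves.
To get (i)--(iii) from their result one still has to identify the
homotopy groups (as in \cite{dgsI}, or as Block and Lazarev \cite{BL} do
in rational homotopy theory), run the descent spectral sequence, and
deal with its non-abelian fringe.  The proof below uses neither the
identification nor descent for spaces.

\subsubsection*{Overview of the proof}

We let $E$ vary over all {\em flat} $A$-algebras, not only the \'etale
ones.  An $h^0(A)$-module $M$ defines a {\em linear} functor
$E\mapsto M\otimes h^0(E)$.  Since the polynomial algebra $A[t]$ is flat,
we can substitute $2t$ for $t$, and this shows that every additive map
between linear functors comes from a map of modules.  Since all our
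algebras are flat, its kernel and cokernel are linear again.  So there
is no need to know what the maps in a long exact homotopy sequence are.
It is enough that they are natural.

Call an iterated extension of linear functors {\em unipotent}.  If $B$
is finite over $C$, adjoining its generators one at a time shows that
$\pi_\ell(B/C)$ is unipotent for every $\ell\geq1$, and that the fibers
which arise on $\pi_0$ are linear.  The theorem then follows from
descent for modules.  A perfect algebra is a homotopy retract of a
finite one, so no limit of homotopy groups has to be taken.

Several of these ideas have earlier sources.  The induction on
generators is standard in rational homotopy theory and is also the frame
of Behrend's proof; our treatment of $\pi_0$ follows his, except for the
reason why the fibers are linear.  That additive maps are linear in
characteristic zero is classical.  Simpson \cite{Simpson} uses this fact
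for his vector sheaves, and it is his strategy to control homotopy
sheaves by a class of group sheaves closed under kernels, cokernels and
extensions.  The retract property is known
\cite[Proposition~2.2.2.4]{HAGII}, \cite[Theorem~7.4.3.18]{HA}; we
include a direct proof by classical obstruction theory.  What we add is
the observation that on flat algebras the required closure properties
take a few lines, and hold {\em before} sheafification, where they imply
descent.

\subsubsection*{Outline of the paper}

Section~\ref{sec.unip} contains three lemmas on unipotent functors.  In
Section~\ref{sec.mor} we prove the main theorem (Theorem~\ref{descent}
and Corollary~\ref{perfect}) and deduce the stack property.
Section~\ref{sec.alg} is a supplement: it obtains the second descent
result of \cite{dgsII}, descent for algebras, from the same lemmas.

\subsubsection*{Notation}

We work over a field $k$ of characteristic zero.  An {\em algebra} is a
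graded commutative differential graded $k$-algebra with unit, with
differential of degree $+1$ and cohomology $h^\ast$.  Algebras are
concentrated in non-positive degrees, unless they involve differential
forms or we say otherwise.

As in \cite{dgsI}, a morphism $C\to B$ is {\em resolving} if $B$ is free
as a graded commutative $C$-algebra, on a {\em basis} of generators of
non-positive degree.  It is {\em finite} ({\em quasi-finite}) if the
basis is finite (finite in each degree).  It is {\em perfect} if it is
quasi-finite and $\Omega_{B/C}\otimes_Bh^0(B)$ is a perfect complex of
$h^0(B)$-modules.  For $C=k$ one speaks of resolving algebras.

Let $\Omega_n$ be the algebra of polynomial differential forms on the
$n$-simplex.  We have $h^\ast(\Omega_n)=k$, and for every $p$ the
simplicial vector space $\Omega^p_\bullet$ is contractible
\cite[\S1]{BoG}.  For $C\to B$ resolving, $\shom_C(B,E)$ is the
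simplicial set with $n$-simplices $\Hom_C(B,E\otimes\Omega_n)$.  These
are Kan complexes, and are the hom-spaces of a simplicial category
\cite{Hinich}.

\section{Unipotent functors}\label{sec.unip}

Fix an algebra $A$ and put $R=h^0(A)$.

\subsection{Flat covers}

\begin{defn}
An $A$-algebra $E$ is {\bf flat} if $h^0(E)$ is flat over $R$ and
$h^\ast(A)\otimes_Rh^0(E)\to h^\ast(E)$ is bijective.  A {\bf flat
cover} of $A$ is a family of flat resolving morphisms $A\to A_i$, such
that finitely many of the $\spec h^0(A_i)$ cover $\spec R$.
\end{defn}

A morphism $A\to E$ is {\em \'etale} if it is flat and $h^0(E)$ is
\'etale over $R$.  This is one of the equivalent forms of the definition
in \cite{dgsI}; see also \cite[Theorem~2.2.2.6]{HAGII}.  \'Etale
morphisms of schemes are open, so the \'etale covers of \cite{dgsII} are
flat covers.

If $A\to E$ is flat and resolving, then for every $A$-algebra $D$ the
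K\"unneth spectral sequence has no higher Tor terms, and gives
\begin{equation}\label{kunneth}
h^\ast(D\otimes_AE)=h^\ast(D)\otimes_Rh^0(E)\,.
\end{equation}
Fix a flat cover $\UU=(A\to A_i)$.  For a multi-index
$I=(i_0,\ldots,i_p)$, set $A_I=A_{i_0}\otimes_A\ldots\otimes_AA_{i_p}$
and $R_I=h^0(A_I)$.  By (\ref{kunneth}), the algebra $A_I$ is flat and
$R_I=R_{i_0}\otimes_R\ldots\otimes_RR_{i_p}$.

Faithfully flat descent \cite[Expos\'e~VIII]{SGA1} says that for every
$R$-module $M$ the \v Cech complex
\begin{equation}\label{cech}
0\longrightarrow M\longrightarrow\prod_iM\otimes_RR_i\longrightarrow
\prod_{i,j}M\otimes_RR_{ij}\longrightarrow\ldots
\end{equation}
is exact.  (An infinite cover is reduced to a finite subcover by the
usual double complex of the two covers.)

Let $F$ be a functor from flat $A$-algebras to sets.  We omit
restriction maps from the notation, and call a family
$(s_i)\in\prod F(A_i)$ {\em compatible} if $s_i=s_j$ in $F(A_{ij})$ for
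all $i,j$.  The compatible families form the set $H^0(\UU,F)$.  If $F$
takes values in groups, a {\em cocycle} is a family
$\alpha_{ij}\in F(A_{ij})$ with $\alpha_{ik}=\alpha_{jk}\alpha_{ij}$ in
$F(A_{ijk})$.  The set $H^1(\UU,F)$ consists of the cocycles modulo the
action $\alpha_{ij}\mapsto\gamma_j\alpha_{ij}\gamma_i^{-1}$ of
$\prod F(A_i)$.  If all the groups $F(A_I)$ are abelian, we have \v Cech
cohomology groups $H^p(\UU,F)$ for all $p$.

\subsection{Linear and unipotent functors}

By a {\em group functor} we mean a functor from flat $A$-algebras to
groups.  Kernels, images and quotients are formed separately on each
algebra.  Nothing is sheafified.

\begin{defn}
For an $R$-module $M$, put $\ul M(E)=M\otimes_Rh^0(E)$.  A group functor
is {\bf linear} if it is isomorphic to some $\ul M$.  A group functor
$G$ is {\bf unipotent} if it has a chain of normal subfunctors
$1=G_0\subset G_1\subset\ldots\subset G_n=G$ with every $G_j/G_{j-1}$
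linear.
\end{defn}

For example, $E\mapsto h^r(E)$ is linear, by the definition of flatness.
If $G$ has a linear normal subfunctor with unipotent quotient, then $G$
is unipotent.

\begin{lem}\label{linear}
Every homomorphism of group functors $\phi:\ul M\to\ul{M'}$ is induced
by an $R$-linear map $M\to M'$.  Its kernel and cokernel are linear.
\end{lem}
\begin{pf}
The algebra $A[t]$, with $t$ of degree $0$, is flat.  For $m\in M$ write
$\phi(m\otimes t)=\sum m_jt^j\in M'[t]$.  Naturality for $t\mapsto2t$
and additivity give
$$\sum2^jm_jt^j=\phi(m\otimes2t)=2\sum m_jt^j\,.$$
The characteristic is zero, so $m_j=0$ for $j\neq1$.  For any flat $E$
and any $a\in E^0$, naturality for $t\mapsto a$ now gives
$\phi(m\otimes[a])=m_1\otimes[a]$.  The case $E=A$ shows that
$m\mapsto m_1=\phi(m)$ is $R$-linear, and the general case shows that
this map induces $\phi$.  The last claim holds because every $h^0(E)$ is
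flat over $R$.
\end{pf}

\begin{lem}\label{kercok}
A homomorphism $\phi:G\to V$ from a unipotent functor to a linear
functor has unipotent kernel and linear cokernel.
\end{lem}
\begin{pf}
We use induction on the length of the chain of $G$, the case $G=1$ being
clear.  By Lemma~\ref{linear}, the functors $\ker(\phi|G_1)$ and
$V/\phi(G_1)$ are linear.  So the induction hypothesis applies to
$\ol\phi:G/G_1\to V/\phi(G_1)$.  We conclude from
$\cok\phi=\cok\ol\phi$ and the exact sequence
$1\to\ker(\phi|G_1)\to\ker\phi\to\ker\ol\phi\to1$.
\end{pf}

\begin{lem}\label{acyclic}
If $G$ is unipotent, then $H^0(\UU,G)=G(A)$ and $H^1(\UU,G)=0$.  If all
$G(A_I)$ are abelian, then also $H^p(\UU,G)=0$ for $p\geq2$.
\end{lem}
\begin{pf}
The lemma holds for $G_1$ by (\ref{cech}), and for $\ol G=G/G_1$ by
induction on the length of the chain.

The image in $\ol G$ of a compatible family $(g_i)$ comes from a unique
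element of $\ol G(A)$.  Lift it to $g\in G(A)$.  The elements of $G(A)$
restricting to $(g_i)$ are then the products $gu$, where $u\in G_1(A)$
restricts to $(g^{-1}g_i)$.  There is exactly one such $u$.

A cocycle in $G$ is trivialized in $\ol G$ by an element of
$\prod\ol G(A_i)$.  A lift of this element to $\prod G(A_i)$ moves the
cocycle into $G_1$, where it is trivial.

The last claim follows from the exact sequence
$H^p(\UU,G_1)\to H^p(\UU,G)\to H^p(\UU,\ol G)$.
\end{pf}

\section{Descent for morphisms}\label{sec.mor}

Let $C\to A$ be any morphism of algebras, $\UU$ a flat cover of $A$, and
$C\to B$ a resolving morphism.  For a flat $A$-algebra $E$ we put
$$\pi_\ell(B/C)(E)=\pi_\ell\shom_C(B,E)\,.$$
For $\ell\geq1$ it is understood that a morphism of $C$-algebras
$P:B\to A$ has been chosen.  It provides the base points, and
$\pi_\ell(B/C)$ is then a group functor.

\subsection{Adjoining a generator}

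We recall the standard fiber sequence attached to one generator.

\begin{lem}\label{cell}
Let $B=B'[x]$, where $B'$ is resolving over $C$, the generator $x$ has
degree $r$, and $dx\in B'$.  For a $C$-algebra $E$, put
$X=\shom_C(B,E)$ and $X'=\shom_C(B',E)$.

(i) For every base point $P:B\to E$ and every $\ell\geq1$ there is an
exact sequence of groups, natural in $(E,P)$,
$$\pi_{\ell+1}X'\stackrel{\phi_{\ell+1}}{\longrightarrow}h^{r-\ell}(E)
\longrightarrow\pi_\ell X\longrightarrow\pi_\ell X'
\stackrel{\phi_\ell}{\longrightarrow}h^{r+1-\ell}(E)\,.$$

(ii) The group $h^r(E)$ acts on $\pi_0X$, by adding cocycles to the
value at $x$.  The orbits are the non-empty fibers of
$\pi_0X\to\pi_0X'$, and the stabilizer of $[P]$ is the image of
$\phi_1$.
\end{lem}
\begin{pf}
Let $W^r=(E\otimes\Omega_\bullet)^r$, which is a contractible simplicial
vector space, and let $K^r\subset W^r$ consist of the cocycles.  The
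sequence
$$0\longrightarrow K^r\longrightarrow W^r\stackrel{d}{\longrightarrow}
K^{r+1}\longrightarrow h^{r+1}(E)\longrightarrow0$$
is exact, with constant last term.  Hence $\pi_0K^{r+1}=h^{r+1}(E)$, and
$d$ is a principal $K^r$-fibration over the component of zero.  Thus
$\pi_\ell K^{r+1}=\pi_{\ell-1}K^r=\ldots=h^{r+1-\ell}(E)$.  By
translation, this holds at every base point.

To extend a simplex $Q$ of $X'$ to $B$ is to choose an element with
coboundary $Q(dx)$.  So the square
$$\begin{CD}
X @>>> W^r\\
@VVV @VVdV\\
X' @>{Q\mapsto Q(dx)}>> K^{r+1}
\end{CD}$$
is cartesian.  Therefore $X\to X'\to K^{r+1}$ is a homotopy fiber
sequence, and (i) is its long exact sequence.  The components of the
fiber of $X\to X'$ through $P$ form a torsor under $\pi_0K^r=h^r(E)$.
The group $\pi_1X'$ acts on them by translation through $\phi_1$, and
the quotient is the fiber of $\pi_0X\to\pi_0X'$ through $[P]$.  This
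proves~(ii).
\end{pf}

\subsection{The finite case}

\begin{prop}\label{unipotent}
If $B$ is finite over $C$, then $\pi_\ell(B/C)$ is unipotent for all
$\ell\geq1$.
\end{prop}
\begin{pf}
We use induction on the size of a basis.  For $B=C$ all the spaces are
points.  Otherwise $B=B'[x]$ as in Lemma~\ref{cell}, with $x$ a basis
element of lowest degree.  Part~(i) of that lemma gives an exact
sequence of group functors
$$1\longrightarrow\cok\phi_{\ell+1}\longrightarrow\pi_\ell(B/C)
\longrightarrow\ker\phi_\ell\longrightarrow1\,.$$
Both $\phi_{\ell+1}$ and $\phi_\ell$ go from a unipotent functor to a
linear one.  By Lemma~\ref{kercok}, the left term is linear and the
right term is unipotent.
\end{pf}

\begin{them}[Descent]\label{descent}
Let $B$ be finite over $C$.  Then

(i) $\pi_\ell\shom_C(B,A)\to H^0\big(\UU,\pi_\ell(B/C)\big)$ is
bijective, for $\ell\geq0$;

(ii) $H^1\big(\UU,\pi_\ell(B/C)\big)=0$, for $\ell\geq1$;

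(iii) $H^p\big(\UU,\pi_\ell(B/C)\big)=0$, for $p\geq2$ and $\ell\geq2$.
\end{them}
\begin{pf}
For $\ell\geq1$, combine Proposition~\ref{unipotent} with
Lemma~\ref{acyclic}.

For $\ell=0$ we use the same induction, with $B=B'[x]$.  Let
$[P_i]\in\pi_0\shom_C(B,A_i)$ be a compatible family.  Its restriction
to $B'$ comes from a unique class $[Q]\in\pi_0\shom_C(B',A)$.  The class
of $Q(dx)$ in $h^{r+1}(A)$ vanishes over every $A_i$, so it vanishes by
(\ref{cech}).  Hence $Q$ extends to some $P:B\to A$.

Let $F\subset\pi_0(B/C)$ be the subfunctor of classes lying over $[Q]$.
It contains the $[P_i]$, and every class over $A$ which restricts to
them.  By Lemma~\ref{cell}(ii), acting on $[P]$ identifies $F$ with
$\cok\phi_1$.  This functor is linear, by Proposition~\ref{unipotent}
and Lemma~\ref{kercok}.  So by (\ref{cech}) exactly one element of
$F(A)$ restricts to the $[P_i]$.
\end{pf}

\subsection{The perfect case}

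Now let $C\to B$ be perfect, and put $S=h^0(B)$.  Let $B_{(n)}$ be the
$C$-subalgebra generated by the basis elements of degree $\geq-n$.  It
is finite over $C$, and $h^0(B_{(n)})=S$ for $n\geq1$.

The term $L_n$ of $\Omega_{B/C}\otimes_BS$ in degree $-n$ is the free
$S$-module on the basis elements of degree $-n$.  For $n\geq1$ and a
basis element $x$ of degree $-n-1$ we have, for degree reasons,
\begin{equation}\label{dx}
dx=\sum_za_{xz}\,z+b_x\,,\qquad a_{xz}\in B^0,\quad b_x\in B_{(n-1)}\,,
\end{equation}
where $z$ runs over the basis elements of degree $-n$.  The differential
$\partial:L_{n+1}\to L_n$ has matrix $([a_{xz}])$.  This complex of free
modules is perfect and bounded above, so it is homotopy equivalent to a
bounded complex of projective modules.  Hence there is an $N\geq1$ such
that
\begin{equation}\label{amplitude}
\Hom_S(L_n,M)\longrightarrow\Hom_S(L_{n+1},M)\longrightarrow
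\Hom_S(L_{n+2},M)
\end{equation}
is exact for all $n\geq N$ and all $S$-modules $M$.

\begin{lem}\label{lift}
Let $D\to D'$ be a surjection of $C$-algebras, with no restriction on
their degrees, and $g:B\to D'$ a morphism of $C$-algebras.  Let
$n\geq N$, and let $f:B_{(n)}\to D$ lift $g|B_{(n)}$.  Then $g$ has a
lift $B\to D$ which agrees with $f$ on $B_{(n-1)}$.
\end{lem}
\begin{pf}
It suffices to find a lift on $B_{(n+1)}$ which agrees with $f$ on
$B_{(n-1)}$.  We can then repeat, and the values at each basis element
become stationary.

Let $J$ be the kernel of $D\to D'$.  Through $f$, its cohomology is an
$S$-module.  Extend $f$ to a lift $f:B\to D$ of $g$ as a morphism of
graded algebras, and put $\theta=df-fd$.  This is a derivation along $f$
with values in $J$.  It vanishes on $B_{(n)}$ and satisfies
$d\theta=-\theta d$.

Let $z$, $x$, $y$ run over the basis elements of degree $-n$, $-n-1$,
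$-n-2$, respectively.  Since $dx\in B_{(n)}$, each $\theta(x)$ is a
cocycle.  By (\ref{dx}),
$$\sum_xf(a_{yx})\,\theta(x)=\theta(dy)=-d\theta(y)\,.$$
So the map $L_{n+1}\to h^{-n}(J)$, $x\mapsto[\theta(x)]$, vanishes on
$\partial L_{n+2}$.  By (\ref{amplitude}) it factors through
$\partial:L_{n+1}\to L_n$.  This means that there are cocycles
$e_z\in J^{-n}$ and elements $u_x\in J^{-n-1}$ with
$$\theta(x)=\sum_zf(a_{xz})\,e_z+du_x\,.$$
Replace $f(z)$ by $f(z)+e_z$ and $f(x)$ by $f(x)-u_x$.  Then $\theta(z)$
remains zero and, by (\ref{dx}), $\theta(x)$ becomes zero.
\end{pf}

\begin{prop}\label{retract}
Let $\iota:B_{(N+1)}\to B$ be the inclusion.  There is a morphism of
$C$-algebras $\rho:B\to B_{(N+1)}$ such that $\iota\rho$ is homotopic
over $C$ to $\id_B$.
\end{prop}
\begin{pf}
Apply Lemma~\ref{lift} to $B_{(N+1)}\to0$, with $n=N+1$ and $f=\id$.
This gives a morphism $\rho$ which is the identity on $B_{(N)}$.  Apply
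it again to $B\otimes\Omega_1\to B\times B$, with $n=N$, with
$g=(\iota\rho,\id_B)$, and with $f$ the constant homotopy.
\end{pf}

\begin{cor}\label{perfect}
Theorem~\ref{descent} holds for every perfect resolving morphism
$C\to B$.
\end{cor}
\begin{pf}
The composition
$$\shom_C(B,E)\stackrel{\iota^\ast}{\longrightarrow}
\shom_C(B_{(N+1)},E)\stackrel{\rho^\ast}{\longrightarrow}\shom_C(B,E)$$
is natural in $E$ and homotopic to the identity.  So it induces an
isomorphism of functors on every $\pi_\ell$, the base points for
$\ell\geq1$ being $P$, $P\iota$ and $P\iota\rho$.  Thus $\pi_\ell(B/C)$
is a retract of $\pi_\ell(B_{(N+1)}/C)$.  All three assertions pass to
retracts.
\end{pf}

The main theorem is now proved.  We record its consequence
\cite[Corollary~2.3]{dgsII}, which says that the presheaf of groupoids
represented by $B$ is a sheaf.

\begin{cor}\label{stack}
Let $B$ be perfect over $C$, and let $\Pi(E)$ be the fundamental
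groupoid of $\shom_C(B,E)$.

(i) For objects $P$, $Q$ of $\Pi(A)$, every compatible family of arrows
$\alpha_i:P\to Q$ in $\Pi(A_i)$ comes from a unique arrow $P\to Q$ in
$\Pi(A)$.

(ii) Let $P_i$ be objects of $\Pi(A_i)$ and $\alpha_{ij}:P_i\to P_j$
arrows in $\Pi(A_{ij})$, with $\alpha_{jk}\alpha_{ij}=\alpha_{ik}$ in
$\Pi(A_{ijk})$.  Then there are an object $P$ of $\Pi(A)$ and arrows
$\alpha_i:P\to P_i$ in $\Pi(A_i)$ with $\alpha_{ij}\alpha_i=\alpha_j$.
\end{cor}
\begin{pf}
(i) By descent for $\pi_0$ there is an arrow $\beta:P\to Q$ in $\Pi(A)$.
Apply descent for $\pi_1$ to the family $(\beta^{-1}\alpha_i)$.

(ii) By descent for $\pi_0$ there are an object $P$ and arrows
$\beta_i:P\to P_i$.  The cocycle $\beta_j^{-1}\alpha_{ij}\beta_i$ in
$\pi_1(B/C)$ has the form $\gamma_j\gamma_i^{-1}$.  Take
$\alpha_i=\beta_i\gamma_i$.
\end{pf}

\section{Descent for algebras}\label{sec.alg}

We first extend Proposition~\ref{unipotent} to the perfect case.

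\begin{lem}\label{perfunip}
If $B$ is perfect over $C$, then $\pi_\ell(B/C)$ is unipotent for all
$\ell\geq1$.
\end{lem}
\begin{pf}
By the proof of Corollary~\ref{perfect}, it is isomorphic to the image
of an endomorphism $e$ of a unipotent functor $G$.  Put
$H_j=e^{-1}(G_j)$.  Then $H_n=G$, and $H_{j-1}$ is the kernel of
$H_j\to G_j/G_{j-1}$.  By Lemma~\ref{kercok} and descending induction,
every $H_j$ is unipotent and each of these maps has linear cokernel.
Its image $H_j/H_{j-1}$ is then linear, by Lemma~\ref{linear}.  So
$G/H_0$, the image of $e$, is unipotent.
\end{pf}

Let $A$ be a quasi-finite resolving algebra and $\UU$ a cover by \'etale
quasi-finite resolving morphisms.  The gluing data of
\cite[Section~2.3]{dgsII} consist of a perfect resolving morphism
$A_I\to B_I$ for every multi-index $I$ of length $1$ to $4$, and
strictly functorial morphisms $B_{I'}\to B_I$ over $A_{I'}\to A_I$ for
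the faces $I'$ of $I$.  Every $B_{I'}\otimes_{A_{I'}}A_I\to B_I$ is
required to be a quasi-isomorphism.  By (\ref{kunneth}), $B_I$ is then
flat over $B_{I'}$.  The following is \cite[Theorem~2.11]{dgsII}.

\begin{them}\label{algebras}
There exist a perfect resolving morphism $A\to B$, morphisms of
$A$-algebras $f_i:B\to B_i$ inducing quasi-isomorphisms
$B\otimes_AA_i\to B_i$, and paths $f_{ij}:f_i\to f_j$ in
$\shom_A(B,B_{ij})$ such that $f_{jk}f_{ij}=f_{ik}$ in the fundamental
groupoid of $\shom_A(B,B_{ijk})$.
\end{them}

As in \cite{dgsII}, we build $B$ one generator at a time.  But we keep
track only of homotopy classes, and choose the paths at the end.  We use
some further standard facts.  Descent data for modules and algebras are
effective, and finite generation and perfectness are \'etale local
\cite{SGA1,Stacks}.  A quasi-isomorphism between resolving algebras over
a common base is a homotopy equivalence, and induces a quasi-isomorphism
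of complexes of differentials \cite{Hinich}.

\begin{pf}
The $h^\ast(B_I)$ descend to a graded $R$-algebra $M$ with
$M\otimes_RR_I=h^\ast(B_I)$.  The algebra $M^0$ is of finite type over
$R$, and each $M^r$ is a finitely generated $M^0$-module.

{\em Step 1: one generator.}  Let $D$ be finite resolving over $A$, and
let $f_i:D\to B_i$ be morphisms of $A$-algebras such that $f_i$ and
$f_j$ are homotopic over $B_{ij}$.  Such a {\em compatible} family
induces a map $\epsilon:h^\ast(D)\to M$.  We can extend it to a
compatible family in two ways.

First, given $m\in M^r$, adjoin $y$ with $dy=0$ and send it to cocycles
representing $m$.  The new family is compatible, because
$\pi_0\shom_A(D[y],E)=\pi_0\shom_A(D,E)\times h^r(E)$.

Second, given a cocycle $b\in D^{r+1}$ with $\epsilon[b]=0$, adjoin $x$
with $dx=b$.  Let $T_I\subset\pi_0\shom_A(D[x],B_I)$ be the fiber over
the common class of the $f_i$, for $i$ in $I$.  It is not empty.  By
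Lemma~\ref{cell}(ii) it is a torsor under a quotient $V_I$ of
$h^r(B_I)$, which is $\cok\phi_1$ at any of the base points $f_i$.  Now
apply Proposition~\ref{unipotent} and Lemmas~\ref{linear}
and~\ref{kercok} with $B_i$ as base algebra.  They show that $V_I$ is a
quotient module of $h^r(B_I)$, and that $V_I=V_i\otimes_{R_i}R_I$.  So
the $V_I$ descend to an $R$-module.  Choose $t_i\in T_i$.  The
differences $t_j-t_i\in V_{ij}$ form a cocycle, so by (\ref{cech}) we
can change the $t_i$ to make them vanish.  Finally, represent each $t_i$
by an extension of $f_i$.

{\em Step 2: the algebra $B$.}  Obtain $B_{(0)}$ from $A$ by adjoining
variables $y$ for finitely many algebra generators of $M^0$.  Suppose
that $\epsilon:h^\ast(B_{(n)})\to M$ is bijective in degrees $>-n$ and
surjective in degree $-n$.  Its kernel in degree $-n$ is finitely
generated, because $B_{(n)}$ is quasi-finite over $k$.  Obtain
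$B_{(n+1)}$ by adjoining finitely many $x$ to kill this kernel, and
finitely many $y$ for generators of $M^{-n-1}$.

The union $B$ is quasi-finite over $A$, and $h^\ast(B)=M$.  By
(\ref{kunneth}), the $f_i$ induce quasi-isomorphisms
$B\otimes_AA_I\to B_I$ for $i$ in $I$.  Hence $B$ is perfect over $A$.
By Proposition~\ref{retract}, $f_i$ is homotopic to $f_i\iota\rho$.  The
family $(f_i\iota)$ is compatible, so there exist paths
$f_{ij}:f_i\to f_j$.

{\em Step 3: the cocycle condition.}  Put $E_I=B\otimes_AA_I$.  The
$E_i$ form a flat cover of $B$.  Consider the unipotent functor
$G=\pi_1(B/A)$ on flat $B$-algebras, with base point $\id_B$.  Then
$G(E_I)$ is the automorphism group of $\id_{E_I}$ in the 2-category of
resolving $A_I$-algebras, whose 2-arrows are homotopy classes of paths.
By the interchange law, this group is abelian, and its action on
2-arrows by horizontal composition commutes with vertical composition.
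It acts simply transitively on the 2-arrows between two homotopic
equivalences $E_I\to B_I$.  These actions are compatible with the face
maps.

So we may define $\eta_{ijk}\in G(E_{ijk})$ by
$f_{jk}f_{ij}=f_{ik}\,\eta_{ijk}$.  The two ways of evaluating
$f_{kl}f_{jk}f_{ij}$ give $\eta_{ikl}\eta_{ijk}=\eta_{ijl}\eta_{jkl}$.
By Lemma~\ref{acyclic}, there are $\gamma_{ij}\in G(E_{ij})$ with
$\eta_{ijk}=\gamma_{jk}\gamma_{ik}^{-1}\gamma_{ij}$.  The paths
$f_{ij}\gamma_{ij}^{-1}$ satisfy the cocycle condition.
\end{pf}

\end{document}
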